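\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Assumption}[Theorem]{Assumption}
\numberwithin{equation}{section}

\def\D{\mathbb{D}}
\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\I{\mathbb{I}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Cc{\mathcal{C}}
\def\Fc{\mathcal{F}}
\def\Pc{\mathcal{P}}
\def\Rc{\mathcal{R}}
\def\Sc{\mathcal{S}}
\def\Vc{\mathcal{V}}
\def\Zc{\mathcal{Z}}
\def\Kf{\mathfrak{K}}
\def\Bf{\mathfrak{B}}
\def\Om{\Omega}
\def\om{\omega}
\def\eps{\varepsilon}
\def\1{\mathbf{1}}
\def\e{\mathbf{e}}
\DeclareMathOperator{\dist}{dist}
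\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\LIM}{LIM}

\title{Quasi-sure super-replication with proportional\\ transaction cost in continuous time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Kabanov's multi-asset market with efficient friction in continuous time, under a non-dominated family of models which is convex and stable under conditioning and pasting. Prices need not be semimartingales. They may jump, provided that the jumps cannot be anticipated, uniformly over the models. We prove that an endowment which super-replicates a claim in each model separately does so in all models at once, after an arbitrarily small increase, by means of one strategy with finitely many trades. We deduce a fundamental theorem of asset pricing for the quasi-sure no-arbitrage condition of the second kind, and the super-replication duality for Borel claims bounded from below. A duality for American claims holds without any no-arbitrage condition. A single predictable jump can create a duality gap.
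\end{abstract}

\section{Introduction}

When one probability measure describes the market, the cost of super-replicating a claim under proportional transaction costs is the supremum of its values under the consistent price systems. In continuous time this was proved by Kabanov \cite{K99} and Kabanov and Last \cite{KL02} for continuous prices, and by Campi and Schachermayer \cite{CS06} for prices with jumps; see also \cite{KS09}.

Under model uncertainty the measure is replaced by a family $\Pc$, in general non-dominated, and one strategy has to work under all its members. In discrete time, the frictionless theory of Bouchard and Nutz \cite{BN15} has been carried over to transaction costs. Fundamental theorems were obtained by Bayraktar and Zhang \cite{BZ16} and by Bouchard and Nutz \cite{BN16}, the latter for the no-arbitrage condition of the second kind of R\'asonyi \cite{R09}. Bouchard, Deng and Tan \cite{BDT19} proved the super-replication duality under that condition, and Bayraktar and Burzoni \cite{BB20} proved it under strict no-arbitrage. Pointwise counterparts can be found in \cite{Bu16,DS14}.

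In continuous time, the quasi-sure duality is known for large classes of frictionless markets \cite{NN13,N15,BBKN17}. With transaction costs we know of two dualities, both for one risky asset with continuous paths. Dolinsky and Soner \cite{DS17} hedge claims satisfying Lipschitz conditions along every continuous path, and show that the price is the same as in any one model with conditional full support. Chau, Fukasawa and R\'asonyi \cite{CFR22} consider a family of price processes on one filtered probability space. There the strategies are adapted to a common filtration with a reference measure, which provides convex compactness. They leave open, in their setting, the case of jumps and the robust fundamental theorem; utility maximization with jumps in that setting is treated in \cite{CH22}. To our knowledge, the quasi-sure results of \cite{BN16,BDT19} have had no analogue in continuous time.

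The obstacle is the construction of a single strategy. Without frictions, the hedge can be read from the covariation of the value process with the price, which does not depend on the model. With frictions there is no such formula. Super-hedges are not unique, and they are obtained from Koml\'os-type arguments which depend on the measure. The randomization of \cite{BDT19}, for its part, relies on a backward induction over finitely many dates.

\vspace{2mm}

In this paper we solve the problem for convex families satisfying the conditions of Nutz and van Handel \cite{NvH13}, with any number of assets and c\`adl\`ag solvency cones. Besides efficient friction, we impose a condition on the jump times of the cones. It is void for continuous prices, and it holds for nonlinear L\'evy processes with bounded jump intensities. The central result, Theorem \ref{thm:agg}, says that the quasi-sure super-replication price is the supremum of the prices in the individual models. It needs no absence of arbitrage, no compactness of $\Pc$ and no continuity of the claim. From it we derive continuous-time versions of the fundamental theorem of \cite{BN16} (Theorem \ref{thm:ftap}) and of the duality of \cite{BDT19}, static options included (Theorem \ref{thm:euro}). We also obtain a duality for American claims which requires no no-arbitrage condition (Theorem \ref{thm:amer}).

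The proof has two parts. We first sample the strategies of the individual models on a grid, and aggregate the samples by a backward minimax argument in the spirit of \cite{BDT19}. The resulting processes cannot be traded, since their increments use prices which are no longer available, and they need not converge as the grid is refined. Their cluster points, taken path by path, are exact super-hedges, but they are not adapted. The second part turns this anticipating set of paths into one adapted strategy. The investor keeps her position as long as some cluster path is near it, and pays for her delay out of a reserve of size $\eps$. Her tolerances are proportional to what is left of the reserve, so that it is never exhausted, and efficient friction then forces the number of trades to be finite.

These results use only the usual axioms of set theory, and provide $\eps$-optimal strategies. We obtain an exactly optimal strategy, of finite variation, only under the additional assumption that a medial limit exists (Proposition \ref{prop:attain}). Jumps at fixed dates are excluded, so our theorems do not contain the discrete-time ones. Some restriction of this kind is needed: in Example \ref{ex:gap} one such jump destroys the duality.

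\vspace{1mm}

Section \ref{sec:agg} describes the market and contains the aggregation theorem and the fundamental theorem. Section \ref{sec:dual} is devoted to the dualities.

\vspace{2mm}

\noindent{\bf Notations.} On $\R^d$ we write $|x|:=\max_i|x^i|$ and $|x|_1:=\sum_i|x^i|$, and inequalities are componentwise. We set $\1:=(1,\dots,1)$ and $\e:=(0,\dots,0,1)$. The indicator of $A$ is $\I_A$, and $\Q^d$ is the set of rational vectors. The dual of a cone $K$ is $K^*:=\{z:z\cdot x\ge0\text{ for all }x\in K\}$, and $K$ is proper if $K\cap(-K)=\{0\}$. The Borel probability measures on a Polish space $\Om$ form the Polish space $\Bf(\Om)$. A property holds quasi-surely (q.s.) if it holds $\P$-a.s.\ for every $\P\in\Pc$. We refer to \cite[Chapter 7]{BS78} for analytic sets and to \cite{DM78} for the general theory of processes.

\section{An aggregation approach in continuous time}\label{sec:agg}

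We begin with the market and some pathwise estimates. We then prove the aggregation theorem, and use it to reduce the quasi-sure no-arbitrage condition to conditions on single measures.

\subsection{The models and the market}

Fix $T>0$ and a Polish space $E$. Let $\Om$ be the space of all c\`adl\`ag paths, or of all continuous paths, from $[0,T]$ to $E$ with a given initial value. Write $\om^t:=\om_{\cdot\wedge t}$, let $\F^0=(\Fc^0_t)$ be the canonical filtration, and let $\Fc^*_t$ be the universal completion of $\Fc^0_t$. The investor's filtration $\F$ is given by $\Fc_t:=\bigcap_{u>t}\Fc^*_u$ for $t<T$ and $\Fc_T:=\Fc^*_T$. It is contained in the usual augmentation $\F^\P$ of $\F^0$ under any $\P$. Let $\D:=\{iT2^{-k}:k\ge0,\ 0\le i\le 2^k\}$.

For $t\in\D$ and $\om\in\Om$ we are given a non-empty convex set $\Pc(t,\om)=\Pc(t,\om^t)\subset\Bf(\Om)$ of measures carried by the paths which coincide with $\om$ on $[0,t]$. The set of models is $\Pc:=\Pc(0,\om)$, and $\Pc^\sigma$ denotes the set of countable convex combinations of its elements. We need the conditions of \cite{NvH13} at the dates of $\D$ only.

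\begin{Assumption}\label{ass:P}
Let $s\le t$ be in $\D$.

(i) The set $\{(\om,\P):\P\in\Pc(t,\om)\}$ is analytic.

(ii) If $\P\in\Pc$, its regular conditional probability given $\Fc^0_t$ belongs to $\Pc(t,\om)$ for $\P$-a.e.\ $\om$.

(iii) If $\P\in\Pc(s,\bar\om)$ and $\nu:\Om\to\Bf(\Om)$ is $\Fc^0_t$-measurable with $\nu(\om)\in\Pc(t,\om)$ for $\P$-a.e.\ $\om$, then $\P\otimes\nu:=\int\nu(\om)\,\P(d\om)$ belongs to $\Pc(s,\bar\om)$.
\end{Assumption}

Condition (iii) also applies to $\Fc^*_t$-measurable kernels, after a modification on a $\P$-null set.

Positions are vectors of $\R^d$, expressed in units of the $d$ assets. Let $\Kf$ be the set of closed convex cones containing $\R^d_+$. For $K\in\Kf$, the distance to $K$ is the sublinear function
$$
\dist(x,K)=\min\{c\ge0:x+c\1\in K\}.
$$
We endow $\Kf$ with the metric $\rho(K,K'):=\max_{|x|\le1}|\dist(x,K)-\dist(x,K')|$.

\begin{Assumption}\label{ass:K}
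The solvency cones $(K_t)_{t\le T}$ form an $\F^0$-adapted c\`adl\`ag process with values in $\Kf$. The cones $K_t(\om)$ and $K_{t-}(\om)$ are all proper.
\end{Assumption}

Properness is the efficient friction condition. The last assumption is a form of the criterion of Aldous \cite{A78} which bears on the jump times only.

\begin{Assumption}\label{ass:J}
There are Borel maps $\sigma_j:\Om\to(0,T]\cup\{\infty\}$, $j\ge1$, such that q.s.\ every jump time of $K$ is one of the $\sigma_j$, and such that for each $j$
$$
\varpi_j(\delta):=\sup_{\P\in\Pc}\ \sup_\tau\ \P[\tau<\sigma_j\le\tau+\delta]\longrightarrow0\quad\text{as }\delta\downarrow0,
$$
where $\tau$ runs over the $\F^\P$-stopping times.
\end{Assumption}

The three assumptions are in force everywhere except in Section \ref{sec:gap}.

\begin{Example}\label{ex:levy}
(i) If $K$ has continuous paths, Assumption \ref{ass:J} is void. This covers volatility uncertainty, as well as families of continuous prices which are not semimartingales. Information may still arrive by jumps.

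(ii) Let $E=\R^d$, let $X$ be the canonical process and $S^i:=\exp X^i$. For a proper cone $K\in\Kf$, put $K_t:=\{x:(x^iS^i_t)_{i\le d}\in K\}$. Let $\Theta$ be a non-empty convex Borel set of L\'evy triplets $(b,c,\mu)$ such that
$$
\lambda_m:=\sup_\Theta\mu(\{|x|>1/m\})<\infty\quad\text{for all }m\ge1.
$$
Let $\Pc(t,\om)$ consist of the laws under which $X$ continues $\om$ after $t$ as a semimartingale with differential characteristics in $\Theta$. Assumption \ref{ass:P} follows from \cite[Theorem 2.1]{NN17}, and convexity from \cite[III.3.40]{JS03}. Let $(\sigma_j)$ enumerate, for all $m$, the successive times at which $|\Delta X|>1/m$. For such a time $\varpi_j(\delta)\le\lambda_m\delta$.
\end{Example}

For an interval $I\subset[0,T]$, let $K_I$ be the closed convex hull of $\bigcup_{u\in I}K_u$. By right-continuity, $\dist(x,K_{[u,t)})$ is the infimum of $|x-\sum_ix_i|$ over the finite families of pairs $(q_i,x_i)\in(\D\cap[u,t))\times\Q^d$ with $x_i\in K_{q_i}$. It is therefore jointly Borel, and left-continuous in $t$. In particular, $\I_{\{t>\tau\}}\dist(x,K_{[\tau,t)})$ is predictable for every stopping time $\tau$.

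As in \cite{CS06}, a path $V:[s,T]\to\R^d$ is \emph{self-financing} (at $\om$) if
$$
V_u-V_t\in K_{[u,t)}\quad\text{for all }s\le u<t\le T.
$$
It \emph{dominates} a path $U$ if $V_t-U_t\in K_t$ for all $t\in[s,T]$, and it is \emph{solvent} if it dominates $0$.

\begin{Definition}
Let $s<T$.

(i) A \emph{$\P$-strategy} on $[s,T]$ is an $\F^\P$-adapted process, predictable on $(s,T]$, whose paths are $\P$-a.s.\ self-financing.

(ii) An \emph{elementary strategy} on $[s,T]$ is a process
$$
V_t=V_s+\sum_{n\ge0}\eta_n\I_{\{\tau_n<t\}}.
$$
Here $V_s$ is $\Fc_s$-measurable, $s=\tau_0\le\tau_1\le\dots\le T$ are $\F$-stopping times with $\tau_n<\tau_{n+1}$ on $\{\tau_n<T\}$, and $\eta_n\in-K_{\tau_n}$ is $\Fc_{\tau_n}$-measurable. We require that q.s.\ $\tau_n=T$ for large $n$.

(iii) A $\P$-strategy (resp.\ an elementary strategy) $V$ is \emph{admissible} if $V+a\1$ is $\P$-a.s.\ (resp.\ q.s.)\ solvent for some constant $a$.

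(iv) A \emph{payoff} is an $\F^0$-adapted c\`adl\`ag process $U$ such that $U_t+a\1\in K_t$ for all $(t,\om)$ and some constant $a$.
\end{Definition}

An elementary strategy is a $\P$-strategy for every $\P\in\Pc^\sigma$. A European claim $\xi$ hedged with the credit line $a$ corresponds to the payoff
\begin{equation}\label{eq:U}
U^{a,\xi}_t:=-a\1\ \text{ for }t<T,\qquad U^{a,\xi}_T:=\xi.
\end{equation}

For $K\in\Kf$, let $\kappa(K):=\inf\{|z|_1:z\cdot x\ge|x|\text{ for all }x\in K\}\ge1$. This number is finite, and the infimum is attained, exactly when $K$ is proper.

\begin{Lemma}\label{lem:path}
{\rm(i)} Let $K\in\Kf$ be proper, let $z$ attain $\kappa:=\kappa(K)$, and let $\delta:=\sup_{u\in I}\rho(K_u,K)$ for an interval $I$. Then, for $x\in K_I$,
$$
\dist(x,K)\le4\kappa\delta|x|,\qquad\text{and}\qquad |x|\le2z\cdot x\ \text{ if }4\kappa\delta\le1.
$$

{\rm(ii)} The function $\kappa^*:=\sup_t\kappa(K_t)$ is finite and Borel.

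{\rm(iii)} A self-financing path $V$ on $[s,T]$ has finite variation, and satisfies $V_t-V_{t+}\in K_t$ and $V_{t-}-V_t\in K_{t-}$. If $U$ is c\`adl\`ag and $V_t-U_t\in K_t$ for $t\in\D\cap(s,T]$, then $V$ dominates $U$.

{\rm(iv)} There is a finite Borel function $C\ge1$ on $\Om$ such that $|V_s|+\Var(V)\le C|V_s|$ for every self-financing path on $[s,T]$ with $V_t\in K_{t-}$ for all $t\in(s,T]$.
\end{Lemma}

\begin{proof}
If $\rho(K',K)\le\delta$ and $x\in K'$, then $x+\delta|x|\1\in K$, whence
\begin{equation}\label{eq:z}
z\cdot x\ge(1-\delta)|x|-\kappa\delta|x|\ge(1-2\kappa\delta)|x|.
\end{equation}

(i) Suppose that $4\kappa\delta\le1$, and let $x=\sum_ix_i$ with $x_i\in K_{u_i}$, $u_i\in I$. By \eqref{eq:z}, $|x|\le\sum_i|x_i|\le2z\cdot x$, and $\dist(x,K)\le\delta\sum_i|x_i|\le2\kappa\delta|x|$. Both bounds pass to the closure. If $4\kappa\delta>1$, use $\dist(x,K)\le|x|$.

(ii) By \eqref{eq:z}, $1/\kappa$ is $2$-Lipschitz on $\Kf$. Hence $1/\kappa(K_t)$ is c\`adl\`ag, with positive values and positive left limits.

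(iii) Set $\vartheta_0:=0$ and $\vartheta_{i+1}:=T\wedge\inf\{t>\vartheta_i:\rho(K_t,K_{\vartheta_i})>1/(4\kappa^*)\}$. Since $K$ is c\`adl\`ag, the first index $m$ with $\vartheta_m=T$ is finite, and it is a Borel function of $\om$. Let $z_i$ attain $\kappa(K_{\vartheta_i})$. By (i), $|x|\le2z_i\cdot x$ on $K_{[\vartheta_i,\vartheta_{i+1})}$. If $u:=\vartheta_i\vee s<t:=\vartheta_{i+1}$, it follows that
\begin{equation}\label{eq:var}
\Var_{[u,t]}(V)\le2z_i\cdot(V_u-V_t).
\end{equation}
So $V$ has finite variation. The assertions on its jumps follow from (i), applied to shrinking intervals. Finally, $V_{t+}-U_t\in K_t$ for $t<T$ by right-continuity, and we add $V_t-V_{t+}\in K_t$.

(iv) In \eqref{eq:var} we now have $V_t\in K_{t-}\subset K_{[\vartheta_i,\vartheta_{i+1})}$, so $z_i\cdot V_t\ge0$ and the right-hand side is at most $2\kappa^*|V_u|$. Take $C:=(1+2\kappa^*)^m$.
\end{proof}

\begin{Lemma}\label{lem:P}
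Let $\P\in\Pc^\sigma$.

{\rm(i)} If $\Gamma\subset(0,T]\times\Om$ is $\F^\P$-predictable and has a.s.\ countable sections, then a.s.\ no $\sigma_j$ belongs to $\Gamma$. In particular $\sigma_j\notin\D$ a.s., and a $\P$-strategy on $[s,T]$ is a.s.\ left-continuous at $\sigma_j$ on $\{s<\sigma_j\le T\}$.

{\rm(ii)} A $\P$-strategy satisfies $|V_s|+\Var(V)\le C|V_s|$ a.s.\ on the event that it is solvent.

{\rm(iii)} Let $(V^n)$ be solvent $\P$-strategies with the same initial value. Then some convex combinations of $V^n,V^{n+1},\dots$ converge a.s., for all $t$ simultaneously, to a solvent $\P$-strategy.
\end{Lemma}

\begin{proof}
(i) It suffices to treat $\P\in\Pc$. Up to an evanescent set, $\Gamma$ is a countable union of graphs of predictable times \cite[IV.88, IV.117]{DM78}. Let $\tau$ be one of them, announced by $(\tau_n)$. On $\{\sigma_j=\tau\le T\}$ we have $\tau_n<\sigma_j\le\tau_n+\delta$ for large $n$. So this event has probability at most $\varpi_j(\delta)$, for every $\delta>0$.

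(ii) At a continuity time of $K$ we have $V_t\in K_t=K_{t-}$. At a jump time, $V_t=V_{t-}\in K_{t-}$ by (i). Apply Lemma \ref{lem:path}(iv).

(iii) By (ii) the variations are bounded by one finite random variable, hence in $L^1$ of an equivalent measure. For such a sequence of predictable processes, \cite[Proposition 3.4]{CS06} provides convex combinations which converge in the stated sense to a predictable process. Self-financing and solvency are preserved by convex combinations and pointwise limits.
\end{proof}

\subsection{The aggregation theorem}

The main assertion of the next theorem is (iii). Its conditional form (i)--(ii) is needed for the fundamental theorem.

\begin{Theorem}\label{thm:agg}
Let $U$ be a payoff, $x\in\R^d$ and $s\in\D\setminus\{T\}$. There is a set $F\in\Fc^*_s$ with the following two properties.

{\rm(i)} For every $\eps>0$ there is an elementary strategy on $[s,T]$ which vanishes outside $F$ and which, on $F$, starts from $x+\eps\1$ and dominates $U$ q.s.

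{\rm(ii)} Every $\P\in\Pc$ admits a countable set $\Rc\subset\Pc$ such that $\P[G\setminus F]=0$ whenever $G\in\Fc^0_s$ and, for each $\P'\in\Rc$, some $\P'$-strategy on $[s,T]$ starts from $x$ and dominates $U$ $\P'$-a.s.\ on $G$.

\noindent In particular:

{\rm(iii)} Suppose that, for each $\P\in\Pc$, some $\P$-strategy on $[0,T]$ starts from $x$ and dominates $U$ $\P$-a.s. Then, for every $\eps>0$, some elementary strategy starts from $x+\eps\1$ and dominates $U$ q.s.
\end{Theorem}

Assertion (iii) is the case $s=0$, $G=\Om$, since $\Fc^*_0$ is trivial. The proof of (i) and (ii) rests on two auxiliary results.

\subsubsection{A minimax lemma on a finite grid}

Let $s=t_0<\dots<t_n=T$ be in $\D$ and let $B\subset\R^d$ be a closed ball. Let $L:\Om\times B^n\to\R_+$ be bounded and Borel, convex in its second variable, and Lipschitz in that variable uniformly in $\om$. Put
$$
J(\P):=\inf_h\E^\P[L(h)],\qquad\Phi(\om):=\sup_{\P\in\Pc(s,\om)}J(\P),
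$$
where $h=(h_1,\dots,h_n)$ and each $h_i$ is $B$-valued and $\Fc^0_{t_i}$-measurable.

\begin{Lemma}\label{lem:minimax}
The function $J$ is Borel and $\Phi$ is $\Fc^*_s$-measurable. For every $\delta>0$:

{\rm(i)} there is an $\Fc^*_s$-measurable kernel $\nu(\om)\in\Pc(s,\om)$ with $J(\nu)\ge\Phi-\delta$;

{\rm(ii)} there are $B$-valued, $\Fc^*_{t_i}$-measurable $h_i$ such that $\E^\P[L(h)\,|\,\Fc^0_s]\le\Phi+\delta$ $\P$-a.s.\ for all $\P\in\Pc$.
\end{Lemma}

\begin{proof}
For $0\le i\le n$ and $g\in B^i$, define
$$
J_i(\P,g):=\inf_{h_{i+1},\dots,h_n}\E^\P[L(g,h_{i+1},\dots,h_n)],\qquad\Phi_i(\om,g):=\sup_{\P\in\Pc(t_i,\om)}J_i(\P,g).
$$
Then $\Phi_0=\Phi$ and $\Phi_n=L$. The function $J_i$ is concave in $\P$, and convex and uniformly Lipschitz in $g$. The infimum may be restricted to simple functions with values in a countable dense subset of $B$, built on countable algebras generating the $\Fc^0_{t_l}$. Hence $J_i$ is Borel. By \cite[Propositions 7.47 and 7.50]{BS78}, the supremum of a bounded Borel function over the sections of an analytic set is universally measurable and has universally measurable $\delta$-optimal selectors. Thus $\Phi_i(\cdot,g)$ is $\Fc^*_{t_i}$-measurable, and (i) holds.

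Let $i<n$ and $g\in B^i$. The $\sigma$-field $\Fc^0_{t_{i+1}}$ is trivial under any $\P\in\Pc(t_{i+1},\om)$, so that $J_i(\P,g)=\min_{c\in B}J_{i+1}(\P,g,c)$ for such $\P$. As $B$ is compact and $\Pc(t_{i+1},\om)$ is convex, the minimax theorem \cite{F53} gives
$$
\min_{c\in B}\Phi_{i+1}(\om,g,c)=\sup_{\P\in\Pc(t_{i+1},\om)}J_i(\P,g).
$$
Let $\nu$ be an almost optimal selector for the right-hand side, and let $\P\in\Pc(t_i,\bar\om)$. By Assumption \ref{ass:P}(iii), $\E^\P[J_i(\nu,g)]\le J_i(\P\otimes\nu,g)\le\Phi_i(\bar\om,g)$. Therefore
\begin{equation}\label{eq:dpp}
\E^\P\Big[\min_{c\in B}\Phi_{i+1}(\cdot,g,c)\Big]\le\Phi_i(\bar\om,g)\quad\text{for all }\P\in\Pc(t_i,\bar\om).
\end{equation}
Choose a finite set $B_0\subset B$ so fine that minimizing over $B_0$ increases these minima by at most $\delta/n$. Define recursively $h_{i+1}$ as the first minimizer in $B_0$ of $c\mapsto\Phi_{i+1}(\cdot,h_1,\dots,h_i,c)$. The $h_i$ take finitely many values. So \eqref{eq:dpp} and Assumption \ref{ass:P}(ii) give, for $\P\in\Pc$,
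$$
\E^\P[\Phi_{i+1}(\cdot,h_1,\dots,h_{i+1})\,|\,\Fc^0_{t_i}]\le\Phi_i(\cdot,h_1,\dots,h_i)+\delta/n\quad\P\text{-a.s.}
$$
Iterating this inequality proves (ii).
\end{proof}

\subsubsection{Tracking a set of cluster paths}

Let $\T_k\subset\D\cap[s,T]$, $k\ge1$, be finite grids containing $s$ and $T$, and let $\lfloor t\rfloor_k$ be the last point of $\T_k$ in $[s,t]$. Consider processes $H^k_t=h^k_{\lfloor t\rfloor_k}$ on $[s,T]$, where $h^k_s=x$ and $h^k_t$ is $\Fc^*_t$-measurable for $t\in\T_k$. Let $U$ be a payoff with $U_t\in K_t$ for all $(t,\om)$. Denote by $\Om^\circ$ the set on which
\begin{equation}\label{eq:asym}
\begin{gathered}
\sup_{k,t}|H^k_t|<\infty,\qquad\dist(H^k_t-U_t,K_t)\to0\ \text{ for all }t\in\D\cap[s,T],\\
\dist(H^k_u-H^k_t,K_{[u,t)})\to0\ \text{ for all }s\le u<t\le T.
\end{gathered}
\end{equation}

\begin{Proposition}\label{prop:track}
Let $F\in\Fc_s$ be q.s.\ contained in $\Om^\circ$, and let $\eps>0$. There is an elementary strategy $W$ on $[s,T]$ which vanishes outside $F$ and which, on $F$, starts from $x+2\eps\1$ and dominates $U$ q.s.
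\end{Proposition}

\begin{proof}
\emph{Step 1. Cluster paths and good times.} For $\om\in\Om^\circ$, let $\Vc=\Vc(\om)$ be the set of cluster points of $(H^k(\om))_k$ in $(\R^d)^{[s,T]}$, for the product topology. By Tychonoff's theorem, $\Vc$ is non-empty and compact, and $\{V_t:V\in\Vc\}$ is the set of cluster points of $(H^k_t)_k$. By \eqref{eq:asym} and Lemma \ref{lem:path}(iii), each $V\in\Vc$ is self-financing, starts from $x$ and dominates $U$. In particular it is solvent. These paths serve only in the analysis, and we never select them measurably.

Given $\tau<T$, $y\in\R^d$ and $r>0$, call a time $t\in(\tau,T]$ \emph{good} for $(\tau,y,r)$ if
\begin{equation}\label{eq:good}
\liminf_k\Big\{\big(|y-H^k_t|-r\big)^++\dist\big(y-H^k_t,K_{[\tau,t)}\big)\Big\}=0.
\end{equation}
On $\Om^\circ$ this means that $|y-V_t|\le r$ and $y-V_t\in K_{[\tau,t)}$ for some $V\in\Vc$. Set
$$
\theta(\tau,y,r):=T\wedge\inf\{t\in(\tau,T]:t\text{ is not good for }(\tau,y,r)\}.
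$$
Suppose that $\tau$ is an $\F$-stopping time and $(y,r)$ is $\Fc_\tau$-measurable. Then the process in \eqref{eq:good} is optional on $(\tau,T]$. Outside $\D$ it coincides with a predictable process, because there $H^k_t=H^k_{t-}$. As $\F$ is right-continuous and the $\Fc^*_t$ are universally complete, the projection theorem shows that $\theta(\tau,y,r)$ is an $\F$-stopping time.

On $\Om^\circ$ we have the implication
\begin{equation}\label{eq:start}
V\in\Vc,\quad y\ge V_{\tau+},\quad|y-V_{\tau+}|<r\quad\Longrightarrow\quad\theta(\tau,y,r)>\tau.
\end{equation}
Indeed, $V_{\tau+}-V_t\in K_{[\tau,t)}$ for $t>\tau$, and this cone contains $\R^d_+$.

\vspace{1mm}

\emph{Step 2. The construction.} Fix an enumeration of $\Q^d$ and put $\gamma_n:=4^{-n-1}\eps$. On $F$ we define times $\tau_n$, positions $y_n$, reserves $b_n$ and counters $j_n$. Let $\tau_0:=s$, $b_0:=\eps$ and $j_0:=0$. Let $y_0$ be the first rational vector with $\dist(x-y_0,K_s)\le\eps$ and $\theta(s,y_0,\gamma_0)>s$. In round $n$, set
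$$
r_n:=2^{-j_n-2}b_n,\qquad\tau_{n+1}:=\theta(\tau_n,y_n,r_n)\wedge\inf\{t>\tau_n:\rho(K_t,K_{\tau_n})>b_n\}.
$$
If $\tau_{n+1}=T$, we stop. Otherwise call $y\in\Q^d$ a \emph{candidate} if
\begin{equation}\label{eq:cand}
\begin{gathered}
\dist(y_n-y,K_{\tau_{n+1}})\le2r_n,\qquad\dist(y_n-y,K_{[\tau_n,\tau_{n+1}]})\le\gamma_n,\\
\theta(\tau_{n+1},y,\gamma_{n+1})>\tau_{n+1}.
\end{gathered}
\end{equation}
Let $y_{n+1}$ be the first candidate such that
\begin{equation}\label{eq:greedy}
|y_n-y_{n+1}|\ge\tfrac12\big(1\wedge\sup\{|y_n-y|:y\text{ is a candidate}\}\big).
\end{equation}
The move is paid for out of the reserve:
$$
p_n:=\dist(y_n-y_{n+1},K_{\tau_{n+1}}),\qquad b_{n+1}:=b_n-p_n.
$$
Call the round \emph{wide} if $\rho(K_{\tau_{n+1}},K_{\tau_n})\ge b_n$. Put $j_{n+1}:=j_n+1$ if it is wide, and $j_{n+1}:=j_n$ otherwise.

Since $p_n\le2r_n\le b_n/2$, we have $b_n\ge2^{-n}\eps$ and $r_n\ge\gamma_n$. Hence $\tau_{n+1}>\tau_n$. Define
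$$
W_s:=x+2\eps\1,\qquad W_t:=y_n+b_n\1\quad\text{for }t\in(\tau_n,\tau_{n+1}].
$$
If a required vector $y_n$ does not exist, we keep the current position until $T$. All choices are made in a countable set, so the $\tau_n$ are stopping times and $(y_n,b_n,j_n)$ is $\Fc_{\tau_n}$-measurable. The trades are allowed, because $x-y_0+\eps\1\in K_s$ and $y_n-y_{n+1}+p_n\1\in K_{\tau_{n+1}}$.

\vspace{1mm}

\emph{Step 3. Candidates exist, and $W$ dominates $U$.} The times of $(\tau_n,\tau_{n+1}]\setminus\D$ which are not good for $(\tau_n,y_n,r_n)$ form a predictable set whose sections have at most one point. By Lemma \ref{lem:P}(i), the following therefore holds q.s.: for every $n$, if $K$ jumps at $\tau_{n+1}$, then $\tau_{n+1}$ is good for $(\tau_n,y_n,r_n)$. From now on we fix $\om\in F\cap\Om^\circ$ with this property.

The vector $y_0$ exists by \eqref{eq:start}, since $x-V_{s+}\in K_s$ for $V\in\Vc$. Suppose that round $n$ is played, and write $\tau:=\tau_{n+1}$. We claim that there is $V\in\Vc$ with
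\begin{equation}\label{eq:V}
y_n-V_\tau\in K_{[\tau_n,\tau)}\qquad\text{and}\qquad\dist(y_n-V_\tau,K_\tau)\le r_n.
\end{equation}
This is clear if $\tau$ is good. Otherwise $K$ is continuous at $\tau$. Take $t_m\uparrow\tau$ in $(\tau_n,\tau)$. These times are good, so there are $V^m\in\Vc$ with $|y_n-V^m_{t_m}|\le r_n$ and $y_n-V^m_{t_m}\in K_{[\tau_n,t_m)}$. The vectors $V^m_{t_m}-V^m_\tau$ are bounded and lie in $K_{[t_m,\tau)}$, so their distance to $K_\tau$ tends to $0$ by Lemma \ref{lem:path}(i). Any cluster point $V\in\Vc$ of $(V^m)$ then satisfies \eqref{eq:V}.

If $\tau<T$, it follows from \eqref{eq:V}, \eqref{eq:start} and $V_\tau-V_{\tau+}\in K_\tau$ that
\begin{equation}\label{eq:many}
\text{every }y\in\Q^d\text{ with }y\ge V_{\tau+}\text{ and }|y-V_{\tau+}|<\gamma_{n+1}\text{ is a candidate.}
\end{equation}
So the construction never fails. Moreover $b_n\ge r_n$. Using goodness on $(\tau_n,\tau)$ and \eqref{eq:V} at $\tau$, we see that every $t\in(\tau_n,\tau]$ admits $V'\in\Vc$ with $W_t-V'_t\in K_t$. Hence $W_t-U_t\in K_t$. The same holds at $t=s$, since $V'_s=x$.

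\vspace{1mm}

\emph{Step 4. The number of rounds is finite.} Suppose not. Then $(\tau_n)$ increases strictly to some $\tau^*\le T$. Let $z$ attain $\kappa(K_{\tau^*-})$. By Lemma \ref{lem:path}(i), there is $n_0$ such that
\begin{equation}\label{eq:tail}
|w|\le2z\cdot w\quad\text{for all }w\in K_{[\tau_{n_0},\tau^*)}.
\end{equation}
Let $n\ge n_0$. For $t\in(\tau_n,\tau_{n+1})$ we have $y_n\in K_t+K_{[\tau_n,t)}$, because $t$ is good and cluster paths are solvent. So $z\cdot y_n\ge0$. By \eqref{eq:cand}, $w_n:=y_n-y_{n+1}+\gamma_n\1$ belongs to $K_{[\tau_n,\tau_{n+1}]}$. Summing \eqref{eq:tail} gives
\begin{equation}\label{eq:sum}
\sum_{n\ge n_0}|w_n|\le2z\cdot y_{n_0}+2|z|_1\sum_n\gamma_n<\infty.
\end{equation}

We next show that the reserve stays away from $0$. In a wide round, $p_n/b_n\le2^{-j_n-1}$, and distinct wide rounds have distinct $j_n$. In any other round, $\rho(K_u,K_{\tau_{n+1}})\le2b_n$ for $u\in[\tau_n,\tau_{n+1}]$, and Lemma \ref{lem:path}(i) gives
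$$
p_n/b_n\le\gamma_n/b_n+8\kappa^*|w_n|\le2^{-n}+8\kappa^*|w_n|.
$$
Thus $\sum_np_n/b_n<\infty$. Each term is at most $1/2$, so $\inf_nb_n=\eps\prod_n(1-p_n/b_n)>0$. Since $K_{\tau_n}\to K_{\tau^*-}$, only finitely many rounds are wide. Therefore $\inf_nr_n>0$.

Finally, let round $n\ge n_0$ not be wide, and let $\tau$ and $V$ be as in \eqref{eq:V}. By the right-continuity of $K$, we have $\tau=\theta(\tau_n,y_n,r_n)$. So there are times $t\in[\tau,\tau^*)$, equal or arbitrarily close to $\tau$, which are not good. For such $t$ we still have $y_n-V_t\in K_{[\tau_n,t)}$. Hence $r_n<|y_n-V_t|\le2z\cdot(y_n-V_t)$. As $z\cdot V$ is non-increasing on $[\tau,\tau^*)$, we obtain
$$
r_n\le2z\cdot(y_n-V_{\tau+})\le2|z|_1|y_n-V_{\tau+}|.
$$
By \eqref{eq:many} and \eqref{eq:greedy}, $|y_n-y_{n+1}|\ge\frac12\big(1\wedge\frac{r_n}{2|z|_1}\big)$ for all large $n$. This contradicts \eqref{eq:sum}.
\end{proof}

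\subsubsection{Proof of Theorem \ref{thm:agg}}

After adding $a\1$ to $U$ and to $x$, we may assume that $U_t\in K_t$ for all $(t,\om)$. Let
$$
M:=C|x|+\sup_t|U_t|,\qquad\alpha_k:=2^{-k-1}.
$$
By Assumption \ref{ass:J}, we can choose regular grids $\T_k$ of $[s,T]$, with meshes $\Delta_k\in\{T2^{-m}:m\ge0\}$ decreasing to $0$, such that
\begin{equation}\label{eq:mesh}
\sum_{j\le k}\varpi_j(\Delta_k)\le\alpha_k^2/k^2.
\end{equation}
Consider families $h=(h_t)_{t\in\T_k}$ with $h_s=x$ and $|h_t|\le k$ for $t>s$. Set $L_k(h):=0$ on $\{M>k\}$. On $\{M\le k\}$, let $L_k(h)$ be the largest of the numbers
\begin{align}
&(|h_t|-M)^+,\quad\dist(h_t-U_t,K_t),&&t\in\T_k,\label{eq:L1}\\
&\dist(h_u-h_t,K_{[u,t)}),&&u<t\text{ in }\T_k,\label{eq:L2}\\
&\dist(h_{\lfloor\sigma_j\rfloor_k}-h_t,K_{[\sigma_j,t)}),&&j\le k,\ \ s<\sigma_j<t\in\T_k.\label{eq:L3}
\end{align}
The terms \eqref{eq:L3} penalize the use of the prices which prevailed just before a jump. The function $L_k$ is bounded and Borel, and it is convex and $2$-Lipschitz in $h$. Let $J^k,\Phi^k,\nu^k,h^k$ be given by Lemma \ref{lem:minimax} for $L_k$ and $\delta=2^{-k}$. We set
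$$
F:=\Big\{\sum_k\Phi^k<\infty\Big\}\in\Fc^*_s.
$$

\noindent(i) For $\P\in\Pc$ we have $\E^\P[\sum_kL_k(h^k)\,|\,\Fc^0_s]<\infty$ on $F$. So $\lambda_k:=L_k(h^k)\to0$ q.s.\ on $F$. By Proposition \ref{prop:track}, it suffices to check \eqref{eq:asym} for $H^k_t:=h^k_{\lfloor t\rfloor_k}$, at any $\om$ where $\lambda_k\to0$ and where the $\sigma_j$ cover the jumps of $K$.

For large $k$ we have $M(\om)\le k$, and a given date of $\D\cap[s,T]$ lies in $\T_k$. So the first two conditions follow from \eqref{eq:L1}. For the third, fix $u<t$, and let $k$ be so large that the first grid point $u_k$ after $u$ satisfies $u_k<\lfloor t\rfloor_k$. If $u\in\D$, we conclude by \eqref{eq:L2}. If $u\notin\D$ is a jump time of $K$, we conclude by \eqref{eq:L3}. If $K$ is continuous at $u$, then \eqref{eq:L2} gives
$$
H^k_u-h^k_{u_k}+\lambda_k\1\in K_{[\lfloor u\rfloor_k,u_k)}\qquad\text{and}\qquad h^k_{u_k}-H^k_t+\lambda_k\1\in K_{[u,t)}.
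$$
The first vector is bounded, so its distance to $K_u\subset K_{[u,t)}$ tends to $0$ by Lemma \ref{lem:path}(i). Adding the two vectors proves \eqref{eq:asym}.

\vspace{1mm}

\noindent(ii) Given $\P\in\Pc$, let $\Rc$ consist of the measures $\P_k:=\P\otimes\nu^k\in\Pc$. Let $G$ be as in the statement. Fix $k$, and let $V$ be a $\P_k$-strategy which starts from $x$ and dominates $U$ on $G$. By Lemma \ref{lem:P}(ii), $|x|+\Var(V)\le M$ $\P_k$-a.s.\ on $G$.

For $t>s$, the variable $V_t$ is $\Fc^{\P_k}_{t-}$-measurable, so it has an $\Fc^0_t$-measurable version. For $t\in\T_k\setminus\{s\}$, let $h_t$ be this version where its norm is at most $k$, and $0$ elsewhere. On $G_k:=G\cap\{M\le k\}$ the terms \eqref{eq:L1} and \eqref{eq:L2} vanish $\P_k$-a.s., and
$$
L_k(h)\le\max_{j\le k}\ |V_{\sigma_j}-V_{\lfloor\sigma_j\rfloor_k}|\,\I_{\{s<\sigma_j\le T\}}\le k.
$$

Let $A_t$ be the variation of the restriction of $V$ to $\D\cap[s,t]$. Consider the stopping times $\tau^l:=\inf\{t\ge s:A_t>l\alpha_k\}$, for the integers $0\le l<k/\alpha_k$. Suppose that $|V_{\sigma_j}-V_{\lfloor\sigma_j\rfloor_k}|>\alpha_k$ at a point of $G_k$. As $V$ is a.s.\ left-continuous at $\sigma_j$, there is $q\in\D\cap(\lfloor\sigma_j\rfloor_k,\sigma_j)$ with $A_{\lfloor\sigma_j\rfloor_k}+\alpha_k<A_q\le k$. Then $A_{\lfloor\sigma_j\rfloor_k}\le l\alpha_k<A_q$ for one of these $l$, and so $\tau^l<\sigma_j\le\tau^l+\Delta_k$. By \eqref{eq:mesh},
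$$
\E^{\P_k}[\I_GL_k(h)]\le\alpha_k+k\,\frac{k}{\alpha_k}\sum_{j\le k}\varpi_j(\Delta_k)\le2^{-k}.
$$
Since $G\in\Fc^0_s$, it follows that
$$
\E^\P[\I_G\Phi^k]\le2^{-k}+\E^\P[\I_GJ^k(\nu^k)]\le2^{-k}+\E^{\P_k}[\I_GL_k(h)]\le2^{1-k}.
$$
Summing over $k$ shows that $\sum_k\Phi^k<\infty$ $\P$-a.s.\ on $G$. \qed

\subsection{Equivalent forms of the no-arbitrage condition}

The following condition says that trading cannot turn an insolvent position into a surely solvent one. It is the continuous-time form of the condition used in \cite{BN16,BDT19}.

\begin{Definition}
We say that $\mathrm{NA}_2(\Pc)$ holds if, for every $s<T$ and every admissible elementary strategy $V$ on $[s,T]$,
$$
V_T\in K_T\ \text{ q.s.}\quad\Longrightarrow\quad V_s\in K_s\ \text{ q.s.}
$$
For $\P\in\Pc^\sigma$, we say that $\mathrm{NA}_2(\P)$ holds if the same implication holds $\P$-a.s.\ for all admissible $\P$-strategies.
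\end{Definition}

Let $\Zc_s(\P)$ be the set of c\`adl\`ag $(\P,\F^\P)$-martingales $Z$ on $[s,T]$ with $Z_t\in K^*_t$ for all $t$. Since $K^*_t\subset\R^d_+$, such a martingale never vanishes if $Z_T\ne0$ a.s.

\begin{Theorem}\label{thm:ftap}
The following are equivalent.

{\rm(i)} $\mathrm{NA}_2(\Pc)$ holds.

{\rm(ii)} For every $\P\in\Pc$ there is $\P^*\in\Pc^\sigma$ such that $\P\ll\P^*$ and $\mathrm{NA}_2(\P^*)$ holds.

{\rm(iii)} For every $\P\in\Pc$ there is $\P^*\in\Pc^\sigma$ with $\P\ll\P^*$ and the following property. For every $s<T$ and every integrable $\Fc^{\P^*}_s$-measurable vector $\chi\in\inte K^*_s$, there is $Z\in\Zc_s(\P^*)$ with $Z_s=\chi$ and $Z_T\ne0$ $\P^*$-a.s.
\end{Theorem}

The new implication is (i)$\Rightarrow$(ii). For one measure, the link between arbitrage of the second kind and the extension of price systems in continuous time is due to Denis and Kabanov \cite{DK12}. The next two lemmas are variants of arguments from \cite{DK12,DDK09,KS09}; we include proofs because our hypotheses differ from theirs.

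A \emph{price system} on $[s,T]$ under $\P$ is an $\F^\P$-adapted family $Y=(Y_t)_{t\in\D\cap[s,T]}$ such that $\sum_t\E^\P|Y_t|<\infty$, $Y_t\in K^*_t$, and the c\`adl\`ag process
$$
\bar Y_t:=\E^\P\Big[\sum_{u>t}Y_u\,\Big|\,\Fc^\P_t\Big]
$$
lies in $K^*_t$ for all $t\in[s,T]$. This is a version of the coherent price systems of \cite{DDK09}; see also \cite{BC09}. Each $Z\in\Zc_s(\P)$ defines one, with $Y_T:=Z_T$ and $Y_t:=0$ for $t<T$. The expectations below are well defined in $(-\infty,\infty]$, by the lower bounds on strategies and payoffs.

\begin{Lemma}\label{lem:weak}
Let $Y$ be a price system on $[s,T]$ under $\P\in\Pc^\sigma$, and let $V$ be an admissible elementary strategy on $[s,T]$. Then
$$
\E^\P\Big[\sum_tY_t\cdot V_t\,\Big|\,\Fc^\P_s\Big]\le V_s\cdot\E^\P\Big[\sum_tY_t\,\Big|\,\Fc^\P_s\Big].
$$
\end{Lemma}

\begin{proof}
After adding $a\1$, we may assume that $V$ is solvent. Then
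$$
M_n:=\sum_{t\le\tau_n}Y_t\cdot V_t+\bar Y_{\tau_n}\cdot V_{\tau_n}\ge0.
$$
On $\{\tau_n<T\}$, the strategy equals $V_{\tau_n}+\eta_n$ on $(\tau_n,\tau_{n+1}]$. Localizing on the sets where this vector is bounded, we obtain $\E^\P[M_{n+1}|\Fc^\P_{\tau_n}]=M_n+\bar Y_{\tau_n}\cdot\eta_n\le M_n$. On $\{\tau_n=T\}$ we have $M_{n+1}=M_n=\sum_tY_t\cdot V_t$. Conclude by Fatou's lemma.
\end{proof}

\begin{Lemma}\label{lem:single}
Let $\P\in\Pc^\sigma$.

{\rm(i)} Let $U$ be a payoff and $x\in\R^d$. If $\E^\P[\sum_tY_t\cdot(U_t-x)]\le0$ for every price system $Y$ on $[0,T]$, then some $\P$-strategy starts from $x$ and dominates $U$.

{\rm(ii)} Assume $\mathrm{NA}_2(\P)$. Let $v$ be bounded and $\Fc^\P_s$-measurable, and let $\xi$ be a random vector with $\xi+a\1\in K_T$. If $\E^\P[Z_T\cdot(\xi-v)]\le0$ for all $Z\in\Zc_s(\P)$, then there is a $\P$-strategy $V$ on $[s,T]$ such that $V_s=v$, $V_T-\xi\in K_T$ and $V+a\1$ is solvent.
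\end{Lemma}

\begin{proof}
We use the following consequence of the Krein--\v Smulian theorem: a convex cone of $L^\infty$ is weak$^*$ closed if it is closed under a.s.\ limits of bounded sequences (see \cite[Section 5.2]{DeS06}).

(i) The uniformly bounded adapted families $(\xi_t)_{t\in\D}$ form the $L^\infty$ space of a countable disjoint union of probability spaces. Its predual consists of the adapted families $Y$ with $\sum_t\E^\P|Y_t|<\infty$. Let $\Cc$ be the cone of those $(\xi_t)$ for which some $\P$-strategy $V$ satisfies $V_0=0$ and $V_t-\xi_t\in K_t$ for $t\in\D$. If $|\xi_t|\le b$ for all $t$, then $V+b\1$ is solvent by Lemma \ref{lem:path}(iii). So $\Cc$ is weak$^*$ closed, by Lemma \ref{lem:P}(iii).

If $u\in\D$ and $\eta\in-K_u$ is bounded and $\Fc^\P_u$-measurable, then $\Cc$ contains $(\eta\I_{\{t=u\}})_t$ and $(\eta\I_{\{t>u\}})_t$. Hence any $Y$ in the polar of $\Cc$ satisfies $Y_u,\bar Y_u\in K^*_u$ for $u\in\D$. By right-continuity it is a price system.

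Let $a$ be the constant associated with $U$. Put $U^m_t:=U_t$ if $|U_t|\le m$, and $U^m_t:=-a\1$ otherwise. Then $U_t-U^m_t\in K_t$, so the hypothesis and the bipolar theorem give $U^m-x\in\Cc$. We obtain $\P$-strategies $V^m$ from $x$ with $V^m_t-U^m_t\in K_t$ on $\D$. Each $V^m+a\1$ is solvent. The limit provided by Lemma \ref{lem:P}(iii) dominates $U$ at the dates of $\D$, hence everywhere.

(ii) Let now $\Cc$ be the cone of bounded vectors $\xi'$ such that $V_T-\xi'\in K_T$ for an admissible $\P$-strategy with $V_s=0$. If an admissible $\P$-strategy satisfies $V_T+b\1\in K_T$, then $V+b\1$ is solvent: apply $\mathrm{NA}_2(\P)$ on $[t,T]$ for $t\in\D$, and then Lemma \ref{lem:path}(iii). So $\Cc$ is weak$^*$ closed, as before.

For $t\in[s,T]$, the cone $\Cc$ contains the bounded $\Fc^\P_t$-measurable vectors with values in $-K_t$. So its polar consists of terminal values of elements of $\Zc_s(\P)$. Truncating $\xi$ as in (i), we get $\xi^m-v\in\Cc$. The corresponding strategies $V^m$ from $v$ are admissible and satisfy $V^m_T+a\1\in K_T$. Hence $V^m+a\1$ is solvent, and Lemma \ref{lem:P}(iii) concludes the proof.
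\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ftap}]
(i)$\Rightarrow$(ii). For $s\in\D\setminus\{T\}$, $x\in\Q^d$ and $a\in\N$, let $F(s,x,a)$ be the set given by Theorem \ref{thm:agg} for the payoff $U^{a,0}$ of \eqref{eq:U}. The strategies in part (i) of that theorem are admissible and end in $K_T$. Applying $\mathrm{NA}_2(\Pc)$ and letting $\eps\downarrow0$, we find that
\begin{equation}\label{eq:F}
x\in K_s\quad\text{q.s.\ on }F(s,x,a).
\end{equation}

Fix $\P\in\Pc$. Starting from $\{\P\}$ and iterating countably many times, we build a countable set $\Rc^*\subset\Pc$ containing $\P$ with the following property. For each of its elements and each triple $(s,x,a)$, it includes the set $\Rc$ of Theorem \ref{thm:agg}(ii). Let $\P^*$ be a mixture of the elements of $\Rc^*$ with positive weights.

Let $V$ be a $\P^*$-strategy on $[u,T]$ such that $V_T\in K_T$ and $V+a\1$ is solvent, where $a\in\N$. Fix $s\in\D\cap(u,T)$ and $x\in\Q^d$. Since $V$ is predictable, $\{V_s\le x\}$ coincides $\P^*$-a.s.\ with a set $G\in\Fc^0_s$. The process $V+x-V_s$ on $[s,T]$ starts from $x$ and dominates $U^{a,0}$ on $G$. It is a $\P'$-strategy for every $\P'\in\Rc^*$. By Theorem \ref{thm:agg}(ii), $G\setminus F(s,x,a)$ is null under every element of $\Rc^*$. So \eqref{eq:F} gives $x\in K_s$ $\P^*$-a.s.\ on $\{V_s\le x\}$. As $x$ is arbitrary, $V_s\in K_s$ $\P^*$-a.s. Lemma \ref{lem:path}(iii) now gives $V_u\in K_u$.

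\vspace{1mm}

(ii)$\Rightarrow$(iii). We work under $\P^*$. The cone $\Zc_s:=\Zc_s(\P^*)$ is stable under multiplication by indicators of $\Fc^{\P^*}_s$ and under $L^1$-convergent sums.

Let $G$ be a non-null event. A solvent strategy starting from $0$ vanishes by Lemma \ref{lem:P}(ii), and $-\1\notin K_T$. So the conclusion of Lemma \ref{lem:single}(ii) fails for $v=0$, $\xi=\I_G\1$ and $a=0$. Hence some $Z\in\Zc_s$ satisfies $Z_T\ne0$ on a non-null part of $G$. By exhaustion, there is $Z^\circ\in\Zc_s$ with $Z^\circ_T\ne0$ a.s.

Next let $x\in\Q^d$, and let $G\in\Fc^{\P^*}_s$ be a non-null subset of $\{x\notin K_s\}$. The same conclusion fails for $v=x\I_G$, $\xi=0$ and $a=0$. So $\E[\I_GZ_s\cdot x]<0$ for some $Z\in\Zc_s$. By exhaustion, there is $Z^x\in\Zc_s$ with $Z^x_s\cdot x<0$ a.s.\ on $\{x\notin K_s\}$.

Let $\Lambda(\om)$ be the convex cone generated by $\{Z^x_s(\om):x\in\Q^d\}$. Almost surely, $\Lambda^*$ contains $K_s$ and has no rational point outside $K_s$. Since $\Lambda^*$ has non-empty interior, $\Lambda^*=K_s$. Hence $\Lambda$ is dense in $K^*_s$, and by convexity it contains $\inte K^*_s$.

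Given $\chi$, choose an $\Fc^{\P^*}_s$-measurable $\lambda>0$ with $\chi-\lambda Z^\circ_s\in\inte K^*_s$. By Carath\'eodory's theorem, this vector is a non-negative combination $\sum_x\lambda_xZ^x_s$ of finitely many linearly independent $Z^x_s$. Taking the first suitable finite subset of $\Q^d$ makes the $\lambda_x$ measurable. The process $Z:=\lambda Z^\circ+\sum_x\lambda_xZ^x$ has non-negative components, and $\E[Z_T|\Fc^{\P^*}_t]=Z_t$ by monotone convergence. As $Z_s=\chi$ is integrable, $Z$ has the required properties.

\vspace{1mm}

(iii)$\Rightarrow$(i). Let $V$ be an admissible elementary strategy with $V_T\in K_T$ q.s. By Lemma \ref{lem:weak}, $\chi\cdot V_s\ge0$ $\P^*$-a.s.\ for every $\chi$ as in (iii). Given $y\in\Q^d$, let $\chi:=y$ on $\{y\in\inte K^*_s\}$. Elsewhere, let $\chi$ be the first rational point of $\inte K^*_s$, divided by its norm; this interior is non-empty because $K_s$ is proper. We obtain $y\cdot V_s\ge0$ for all rational $y\in\inte K^*_s$. Hence $V_s\in K_s$ $\P^*$-a.s., and so $\P$-a.s.
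\end{proof}

\begin{Remark}
In Example \ref{ex:levy}(ii), $\mathrm{NA}_2(\Pc)$ holds as soon as each $\P\in\Pc$ admits an equivalent martingale measure for $S$. If $D$ is its density process, take $\P^*=\P$ and $Z^i_t=\chi^iD_tS^i_t/(D_sS^i_s)$.
\end{Remark}

\section{Pricing-hedging dualities}\label{sec:dual}

Prices are expressed in units of the last asset. We assume in this section that this asset can be exchanged for the others at time $0$, in the sense that
\begin{equation}\label{eq:num}
\e\in\inte K_0.
\end{equation}
Thus every non-zero $z\in K^*_0$ satisfies $z^d>0$, and $c\,\e-\1\in K_0$ for some $c>0$. In particular, a strategy starting from $y\e+\eps\1$ can be financed from $(y+c\eps)\e$, by a change of its first trade.

Let $\xi:\Om\to\R^d$ be Borel, with $\xi+a\1\in K_T$ for some constant $a$. Let $\zeta_1,\dots,\zeta_N$ be bounded Borel vectors, where $N\ge0$. They are the payoffs of options which can be traded at time $0$. As in \cite{BDT19}, we normalize their bid and ask prices to $-c_i$ and $c_i\ge0$. Since payoffs are counted in units of the assets, calls and puts with physical delivery are bounded. Write $\ell\zeta:=\sum_i\ell_i\zeta_i$ and $c(\ell):=\sum_ic_i|\ell_i|$ for $\ell\in\R^N$. The super-replication price is
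$$
\pi_N(\xi):=\inf\big\{y+c(\ell):V_0=y\e,\ \ V_T+\ell\zeta-\xi\in K_T\text{ q.s.}\big\},
$$
where $y\in\R$, $\ell\in\R^N$ and $V$ is an admissible elementary strategy on $[0,T]$. The consistent price systems are
\begin{align*}
\Sc_0&:=\big\{(\P,Z):\P\in\Pc^\sigma,\ Z\in\Zc_0(\P),\ Z_T\ne0\ \P\text{-a.s.},\ \E^\P[Z^d_T]=1\big\},\\
\Sc_N&:=\big\{(\P,Z)\in\Sc_0:\E^\P[Z_T\cdot\zeta_i]\in[-c_i,c_i]\text{ for }i\le N\big\}.
\end{align*}
When $Z^d>0$, the measure $Z^d_T\,d\P$ and the process $Z/Z^d$ give the normalization used in \cite{BDT19}.

\begin{Theorem}\label{thm:euro}
Let $\mathrm{NA}_2(\Pc)$ hold. If $N\ge1$, assume also that
\begin{equation}\label{eq:static}
\pi_0(-\ell\zeta)+c(\ell)>0\quad\text{for all }\ell\in\R^N\setminus\{0\}.
\end{equation}
Then $\Sc_N\ne\emptyset$ and
$$
\pi_N(\xi)=\sup_{(\P,Z)\in\Sc_N}\E^\P[Z_T\cdot\xi].
$$
If this value is finite, it equals $\pi_0(\xi-\hat\ell\zeta)+c(\hat\ell)$ for some $\hat\ell\in\R^N$.
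\end{Theorem}

Condition \eqref{eq:static} says that it costs a positive amount to take a non-zero option position and to cover its risk.

For a payoff $U$, let $\pi(U)$ be the infimum of the $y$ such that some elementary strategy starts from $y\e$ and dominates $U$ q.s. This is the price of an American claim. By \eqref{eq:U}, it includes the price of a European claim under a fixed credit line.

\begin{Theorem}\label{thm:amer}
For every payoff $U$, and without any no-arbitrage condition,
$$
\pi(U)=\sup\ \E^\P\Big[\sum_{t\in\D}Y_t\cdot U_t\Big],
$$
where the supremum runs over $\P\in\Pc$ and the price systems $Y$ on $[0,T]$ under $\P$ such that $\E^\P[\sum_tY^d_t]=1$.
\end{Theorem}

\begin{Remark}
Under $\mathrm{NA}_2(\Pc)$, Theorems \ref{thm:ftap} and \ref{thm:euro} show that, for a Borel set $A$, one has $\pi_0(\I_A\e)=0$ exactly when $\P[A]=0$ for all $\P\in\Pc$. So, if $\Pc$ is non-dominated, no single measure reproduces the prices of all Borel claims. This contrasts with the case of the regular claims studied in \cite{DS17}.
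\end{Remark}

\subsection{Proof of Theorem \ref{thm:euro} for $N=0$, and of Theorem \ref{thm:amer}}

In both theorems, and for every $N$, Lemma \ref{lem:weak} shows that the price is at least the supremum. Denote the supremum by $y$. For the converse inequality we may assume that $y<\infty$.

\vspace{1mm}

\noindent{\bf Proof of Theorem \ref{thm:euro} (case $N=0$).}
Let $\P\in\Pc$. Take $\P^*$ as in Theorem \ref{thm:ftap}(ii), and $Z^\circ\in\Zc_0(\P^*)$ with $Z^\circ_T\ne0$ as in the proof of that theorem. For $Z\in\Zc_0(\P^*)$ and $\delta>0$, the vector $\E^{\P^*}[Z_T+\delta Z^\circ_T]$ lies in $K^*_0\setminus\{0\}$. By \eqref{eq:num}, a positive multiple of $Z+\delta Z^\circ$ defines an element of $\Sc_0$. Hence $\Sc_0\ne\emptyset$ and
$$
\E^{\P^*}[(Z_T+\delta Z^\circ_T)\cdot(\xi-y\e)]\le0.
$$
Let $\delta\downarrow0$. By Lemma \ref{lem:single}(ii), some $\P^*$-strategy starts from $y\e$ and dominates $U^{a,\xi}$. It is also a $\P$-strategy. Since $\P$ is arbitrary, Theorem \ref{thm:agg}(iii) and \eqref{eq:num} give $\pi_0(\xi)\le y$. \qed

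\vspace{2mm}

\noindent{\bf Proof of Theorem \ref{thm:amer}.}
The dual set is non-empty: take $Y_0\in K^*_0$ with $Y^d_0=1$, and $Y_t=0$ for $t>0$. For a non-zero price system, $\E^\P[\sum_tY_t]=\E^\P[Y_0+\bar Y_0]$ lies in $K^*_0\setminus\{0\}$, so $Y$ can be normalized. Therefore $\E^\P[\sum_tY_t\cdot(U_t-y\e)]\le0$ for every $\P\in\Pc$ and every price system $Y$. Lemma \ref{lem:single}(i), Theorem \ref{thm:agg}(iii) and \eqref{eq:num} give $\pi(U)\le y$. \qed

\subsection{Proof of Theorem \ref{thm:euro} for $N\ge1$}

The vector measures $Z_T\,d\P$, $(\P,Z)\in\Sc_0$, form a convex set. Indeed, take $(\P,Z)$ and $(\P',Z')$ in $\Sc_0$ and $\lambda\in(0,1)$. Let $D$ and $D'$ be the density processes of $\P$ and $\P'$ with respect to $\bar\P:=(\P+\P')/2$. Then $(\bar\P,\lambda DZ+(1-\lambda)D'Z')\in\Sc_0$.

Consequently the set
$$
\Gamma:=\Big\{\big(\E^\P[Z_T\cdot\zeta_i]-q_i\big)_{i\le N}:(\P,Z)\in\Sc_0,\ |q_i|\le c_i\Big\}\subset\R^N
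$$
is convex. For $g\in\Gamma$, let $\phi(g)\in(-\infty,\infty]$ be the supremum of $\E^\P[Z_T\cdot\xi]$ over the triples $(\P,Z,q)$ which represent $g$. The function $\phi$ is concave.

By the case $N=0$ and \eqref{eq:static},
$$
\sup_{g\in\Gamma}(-\ell\cdot g)=\pi_0(-\ell\zeta)+c(\ell)>0\quad\text{for all }\ell\ne0.
$$
Hence $0\in\inte\Gamma$. In particular $\Sc_N\ne\emptyset$, and $\phi(0)$ is the supremum in the theorem. We may assume that it is finite. Then $\phi$ is finite on $\Gamma$ and has a supergradient $\hat\ell$ at $0$. This means that
$$
\E^\P[Z_T\cdot(\xi-\hat\ell\zeta)]+\hat\ell\cdot q\le\phi(0)\quad\text{for all }(\P,Z)\in\Sc_0\text{ and }|q_i|\le c_i.
$$
The case $N=0$, applied to $\xi-\hat\ell\zeta$, gives $\pi_N(\xi)\le\pi_0(\xi-\hat\ell\zeta)+c(\hat\ell)\le\phi(0)$. \qed

\subsection{Existence of an optimal strategy}

A medial limit is, in particular, a linear functional $\LIM$ on bounded real sequences which lies between $\liminf$ and $\limsup$ and is universally measurable for the product $\sigma$-field. Mokobodzki proved that one exists under the continuum hypothesis \cite{M73}; their use in super-replication goes back to Nutz \cite{N14}. Only the next result depends on this assumption. We do not know whether it can be dispensed with.

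\begin{Proposition}\label{prop:attain}
Assume that a medial limit exists. Under the hypothesis of Theorem \ref{thm:agg}{\rm(iii)}, there is an $\F$-adapted process $V$ with $V_0=x$ whose paths are q.s.\ left-continuous and self-financing, and dominate $U$. Consequently, allowing such processes does not change the prices in Theorems \ref{thm:euro} and \ref{thm:amer}, and these prices are then attained whenever they are finite.
\end{Proposition}

\begin{proof}
Let $H^k$ be as in the proof of Theorem \ref{thm:agg}. Here $F=\Om$, so \eqref{eq:asym} holds q.s. Define $\bar V_t:=\LIM_kH^k_t$ componentwise where the sequence is bounded, and $\bar V_t:=0$ elsewhere. This process is adapted. If $(x_k)$ is bounded and $\dist(x_k,K)\to0$, then $\LIM_kx_k\in K$, as one sees by testing against $K^*$. By \eqref{eq:asym} and Lemma \ref{lem:path}(iii), $\bar V$ is q.s.\ self-financing and dominates $U$.

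Put $V_0:=x$. For $t>0$, let $V_t$ be the left limit of $\bar V$ at $t$ along $\D$ where it exists, and $0$ elsewhere. Fix $\P\in\Pc$ and $j$. There is a Borel set $A$ of bounded sequences on which $\LIM$ is Borel, and which contains $(H^k_{\sigma_j})_k$ $\P$-a.s.\ on $\{\sigma_j\le T\}$. The set
$$
\{(t,\om):t\notin\D,\ (H^k_t)_k\in A,\ \bar V_t\ne V_t\}
$$
is $\F^\P$-predictable and has a.s.\ countable sections. By Lemma \ref{lem:P}(i), $V=\bar V$ q.s.\ at the jump times of $K$. At the other times $t>0$, we have $V_t-\bar V_t\in K_{t-}=K_t$. So $V$ dominates $U$, and for $u<t$
$$
V_u-V_t=(V_u-\bar V_u)+(\bar V_u-\bar V_{t-})\in K_{[u,t)}.
$$

A process of this kind is a $\P$-strategy for all $\P\in\Pc$, so by Theorem \ref{thm:agg}(iii) such processes do not lower the prices. Finally, the proofs above verify the hypothesis of Theorem \ref{thm:agg}(iii) at the price itself; for $N\ge1$ we apply this to $\xi-\hat\ell\zeta$.
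\end{proof}

\subsection{A duality gap caused by a predictable jump}\label{sec:gap}

Assumption \ref{ass:J} cannot be removed, even if one allows all self-financing $\F^0$-predictable strategies. We use the following theorem of Blackwell \cite{Bl80}. There is no Borel function $f$ on $\{0,1\}^\N$ such that $f((\beta_n)_n)=b$ a.s.\ whenever $(\beta_n)$ is a sequence of $\{0,1\}$-valued random variables converging in probability to a constant $b$.

\begin{Example}\label{ex:gap}
Let $T=1$ and $d=2$, and let $\Om$ be the space of real c\`adl\`ag paths starting at $0$. Before time $1$, the first asset is bought for $1$ and sold for $1/2$. At time $1$ the market is closed:
$$
K_t:=\{x:x^1+x^2\ge0,\ x^1/2+x^2\ge0\}\ \text{ for }t<1,\qquad K_1:=\R^2_+.
$$
Put $t_n:=1-2^{-n}$ and $\beta_n:=\I_{\{\Delta\om_{t_n}\ne0\}}$ for $n\ge1$, and $\beta:=\I_{\{\Delta\om_1\ne0\}}$. For $t<1$, consider the paths which coincide with $\om$ on $[0,t]$ and continue as
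$$
u\longmapsto\om_t+\sum_{n:\,t<t_n\le u}2^{-n}\beta_n+\beta\,\I_{\{u=1\}}.
$$
Let $\Pc(t,\om)$ be the set of laws carried by these paths under which $\beta_n\to\beta$ in probability, and let $\Pc(1,\om):=\{\delta_\om\}$.

These sets are convex and have Borel graphs. Conditioning and pasting at a date $t<1$ involve finitely many atoms, so they preserve convergence in probability. Thus Assumptions \ref{ass:P} and \ref{ass:K} hold, as does \eqref{eq:num}. The condition $\mathrm{NA}_2(\Pc)$ holds because the cones do not increase with time.

Consider the claim $\xi:=(\beta,1-\beta)$. Under each $\P\in\Pc^\sigma$, the variable $\beta$ is $\Fc^\P_{1-}$-measurable. So the process equal to $\e$ on $[0,1)$ and to $\xi$ at time $1$ is a solvent $\P$-strategy. Moreover, any $(\P,Z)\in\Sc_0$ satisfies $Z_1=Z_{1-}\in K^*_0$, whence $Z_1\cdot\xi\le Z^2_1$. Equality holds for $Z\equiv(1,1)$. Therefore
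$$
\sup_{(\P,Z)\in\Sc_0}\E^\P[Z_1\cdot\xi]=1.
$$

Now let $V$ be self-financing, with $V_0=y\e$, $y<2$ and $V_1\ge\xi$ q.s. Then $V^1_1+V^2_1<2$, so $\beta=\I_{\{V^1_1\ge1\}}$ q.s. If $V$ is $\F^0$-predictable, then $V_1$ is q.s.\ a Borel function of $(\beta_n)$. The same is true if $V$ is elementary, because then $V_1=\lim_nV_{t_n}$ and $V_{t_n}$ is q.s.\ a function of $\beta_1,\dots,\beta_n$. Both cases contradict Blackwell's theorem. The endowment $2\e$ buys the position $(1,1)$, which dominates $\xi$. Hence $\pi_0(\xi)=2$.
\end{Example}

\end{document}
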